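\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\operatorname{dom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dloc}{\mathcal D_{\mathrm{loc}}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

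\title[Point interactions on special Lipschitz domains]{Point interactions on arbitrary special Lipschitz domains:\\ absolute continuity and spectral density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J10, 81Q10; Secondary 35J05, 35P05, 35P25}
\keywords{Point interactions; Dirichlet Laplacian; Lipschitz graphs; Rellich theorem; limiting absorption principle; threshold eigenvalues}

\begin{abstract}
We consider the Dirichlet Laplacian with a one-centre point interaction on the domain above a Lipschitz graph, in dimensions two and three. We prove that the positive spectrum is purely absolutely continuous for every such domain, every centre and every coupling. This removes the smoothness, illumination and asymptotic cone hypotheses from a theorem of Noja and Raso Stoia. The Weyl function has a boundary value at every positive energy, and we determine its imaginary part up to constants that depend only on the dimension and the Lipschitz constant. The main tool is a Rellich uniqueness theorem valid above any Lipschitz graph. As an application, we give a necessary and sufficient condition for the critical zero-energy state to be an eigenfunction.
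\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A point interaction is a self-adjoint realization of the Laplacian that differs from the usual one only by a boundary condition at a point. In the whole space its spectrum can be computed explicitly \cite{AGHH}. On an unbounded domain the continuous spectrum depends on the shape of the boundary at infinity. Some geometric assumption is needed, since there are connected quasi-conical domains whose Dirichlet Laplacian has embedded eigenvalues and no absolutely continuous spectrum \cite{KL}.

Noja and Raso Stoia \cite{NR} developed the one-centre theory on exterior domains and on special Lipschitz domains $\Omega=\{x_d>\varphi(x')\}\subset\R^d$, $d\in\{2,3\}$. They describe the negative spectrum on the whole of both classes. For special Lipschitz domains, their theorem on the positive spectrum \cite[Theorem~3.14]{NR} has three further hypotheses: the boundary is $C^2$; the outer normal satisfies the illumination condition $x\cdot\nu(x)\le0$ for large $|x|$; and the boundary lies within $O(|x|^\gamma)$, $\gamma<1$, of the boundary of a cone. The last one can be dropped if $d=3$ \cite[Remark~3.16]{NR}. These hypotheses come from scattering theory for infinite obstacles \cite{Constantin,Yafaev}; see also \cite{Rellich,Jones,Ilin}. They already exclude $\varphi(x')=\sin x_1$. The later paper \cite{NR2} treats Robin conditions, but not the positive spectrum. In rough surface scattering, a priori bounds are known when $\varphi$ is bounded \cite{CM}. A Rellich theorem that needs no boundary condition holds in non-convex sectors \cite{BFHT}, but a special Lipschitz domain need not contain such a sector.

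The purpose of this paper is to show that none of the three hypotheses is needed. Let $A_D$ be the Dirichlet Laplacian on an arbitrary special Lipschitz domain $\Omega$, let $A_{\alpha,y}$ be the point interaction with centre $y\in\Omega$ and coupling $\alpha\in\R$, and let $M_y$ be its Weyl function. Let $\hh$ be the positive harmonic function in $\Omega$ that vanishes on $\pa\Omega$; it is unique up to a factor. Our results are the following.

\begin{enumerate}
\item The spectrum of $A_{\alpha,y}$ in $(0,+\infty)$ is purely absolutely continuous, and the resolvent has boundary values at every positive energy; see Theorem~\ref{thm:main}.

\item For all $y\in\Omega$ and all $\lambda>0$,
\[
\im M_y(\lambda+i0)\asymp\lambda^{(d-2)/2}\,\frac{\hh(y)^2}{\hh(y+\lambda^{-1/2}e_d)^2},
\]
with constants that depend only on $d$ and on the Lipschitz constant of $\varphi$; see Theorem~\ref{thm:density}. In \cite{NR} the left side is shown to be positive under the three hypotheses above.

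\item In every dimension $d\ge2$, Rellich's uniqueness theorem holds on $\Omega$, and the Sommerfeld condition singles out the boundary value of the resolvent of $A_D$; see Theorems~\ref{thm:rellich} and~\ref{thm:lap}.

\item At the critical coupling, zero is an eigenvalue if and only if
\[
\int_1^\infty r^{3-d}\,\hh(y+re_d)^{-2}\,dr<\infty;
\]
see Theorem~\ref{thm:threshold}, which also gives the order of the Kre\u{\i}n denominator. In \cite{NR} the question is decided for planar wedges and for three-dimensional domains contained in, or asymptotic to, a half-space.
\end{enumerate}

The proofs use the multiplier method of Rellich and Morawetz \cite{Rellich,Morawetz,PV}, with exponential weights as in \cite{FH,Burq}. The illumination condition serves to give the radial multiplier a boundary term of the right sign; compare also the escape functions of \cite{IS}. On a general Lipschitz graph that sign is guaranteed only for vector fields in a narrow cone around $e_d$. A convex weight with such a gradient cannot grow in all directions. The new ingredient is a convex weight that vanishes on a downward cone and degenerates quadratically along its boundary. With this rate, the errors produced near the cone are $O(|x|^{-2})|u|^2$, which the Morawetz estimate controls.

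One point remains open. Our resolvent bounds are locally uniform in $\lambda$, but the convergence to the boundary values is proved for each $\lambda$ separately. We do not prove that the boundary values are continuous in $\lambda$, and none of the results above needs it.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:rellich} proves the weighted estimates and the Rellich theorem. Section~\ref{sec:spectral} treats the positive spectrum and Section~\ref{sec:threshold} the threshold. Appendix~\ref{app} proves a lemma from potential theory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric setting}
Throughout the paper
\[
\Omega=\{(x',x_d)\in\R^{d-1}\times\R:x_d>\varphi(x')\},\qquad \operatorname{Lip}\varphi\le L,\qquad d\ge2.
\]
This class is invariant under translations and dilations. Constants $c,C$ and those implicit in $\asymp$ depend only on $d$ and $L$; any further dependence is shown by a subscript. Set
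\[
\mathcal C:=\{X\in\R^d:X_d\ge L|X'|\},\qquad b:=\frac1{2+2L}.
\]
Then
\begin{equation}\label{eq:cone}
\Omega+\mathcal C\subset\Omega,\qquad e_d+\xi\in\mathcal C\quad\text{for }|\xi|\le b.
\end{equation}
We write $r=|x|$, $\omega=x/r$, $\Pi=I-\omega\otimes\omega$, and $K[\xi]=K\xi\cdot\bar\xi$ for a real symmetric matrix $K$. The class $C_b^\infty$ consists of the smooth functions on $\R^d$ that are bounded together with all their derivatives.

Functions on $\Omega$ are extended by zero, but $\Delta u$ always means the Laplacian inside $\Omega$. The Dirichlet Laplacian has domain $\Dom A_D=\{u\in H_0^1(\Omega):\Delta u\in L^2(\Omega)\}$, trivial kernel, and resolvent $R_D(z)$. We write $u\in\Dloc$ if $\chi u\in\Dom A_D$ for every $\chi\in C_c^\infty(\R^d)$. For such $u$, Caccioppoli's inequality bounds the $L^2$ norm of $\nabla u$ on a ball or annulus by the norms of $u$ and $\Delta u$ on a larger one, with a constant independent of $\Omega$.

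Let $L_s^2=L^2(\Omega,\langle x\rangle^{2s}dx)$ and
\[
\|u\|_*^2:=\sup_{R\ge1}\frac1R\int_{B_R}\bigl(|u|^2+|\nabla u|^2\bigr).
\]
A dyadic decomposition gives $\|u\|_{L^2_{-s}}+\|\nabla u\|_{L^2_{-s}}\le C_s\|u\|_*$ for $s>1/2$.

\subsection{The point interaction}
Whenever a point interaction appears, $d\in\{2,3\}$. We take the following facts from \cite[Sections~1--3]{NR}. For $z,w\in\C\setminus[0,\infty)$, the Dirichlet Green function $G_z^y\in L^2(\Omega)$ with pole $y$, and its regular part $M_y(z)$ at $y$, satisfy
\begin{equation}\label{eq:green}
\begin{gathered}
(R_D(z)f)(y)=\int_\Omega G_z^yf,\qquad G_z^y-G_w^y=(z-w)R_D(z)G_w^y,\\
M_y(z)-M_y(w)=(z-w)\int_\Omega G_z^yG_w^y,\qquad \im M_y(z)=\im z\,\|G_z^y\|^2 .
\end{gathered}
\end{equation}
If $\chi\in C_c^\infty(\R^d)$ equals one near $y$, then $(1-\chi)G_z^y\in\Dom A_D$. The function $G_{-1}^y$ is positive and bounded by the free kernel, so it belongs to every $L_s^2$.

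The domain of $A_{\alpha,y}$ consists of the functions
\begin{equation}\label{eq:domain}
u=u_0+qG_{-1}^y,\qquad u_0\in\Dom A_D,\quad u_0(y)=(\alpha-M_y(-1))q,
\end{equation}
and $(A_{\alpha,y}+1)u=(A_D+1)u_0$. Its essential spectrum is $[0,\infty)$, and for nonreal $z$
\begin{equation}\label{eq:krein}
(A_{\alpha,y}-z)^{-1}=R_D(z)+\frac{1}{\alpha-M_y(z)}\,|G_z^y\rangle\langle G_{\bar z}^y|.
\end{equation}
The critical coupling $\alpha_c(y)=\lim_{\kappa\downarrow0}M_y(-\kappa^2)$ is finite. The critical state $G_0^y$ is the increasing limit of $G^y_{-\kappa^2}$ as $\kappa\downarrow0$, and it increases with the domain.

Let $E_D$ be the spectral resolution of $A_D$, and set $d\mu_y(t):=(1+t)^2\,d(E_D(t)G_{-1}^y,G_{-1}^y)$. By \eqref{eq:green},
\begin{equation}\label{eq:measure}
M_y(z)-M_y(w)=\int\Bigl(\frac1{t-z}-\frac1{t-w}\Bigr)d\mu_y(t),\qquad \|G_z^y\|^2=\int\frac{d\mu_y(t)}{|t-z|^2}.
\end{equation}

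\subsection{The harmonic profile}
Up to a factor, there is exactly one positive harmonic function $\hh$ in $\Omega$ that vanishes continuously on $\pa\Omega$; see \cite{Varopoulos,GS}. Caccioppoli's inequality for $(\hh-\eta)_+$, $\eta\downarrow0$, shows that $\hh\in\Dloc$. We set
\[
\Lambda_y(t):=\frac{\hh(y)}{\hh(y+te_d)},\qquad y\in\Omega,\quad t>0.
\]
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:profile}
Let $y\in\Omega$.
\begin{enumerate}
\item[(i)] One has $\hh\le C\hh(y+e_d)$ in $\Omega\cap B_1(y)$.
\item[(ii)] Let $0<t\le1$ and $|z|\le2$. If $v\in\Dloc$ solves $-\Delta v=zv$ in $\Omega\cap B_t(y)$, then
\[
|v(y)|\le C_t\,\Lambda_y(1)\,\|v\|_{L^2(B_t(y))}.
\]
\end{enumerate}
\end{lemma}

\section{Rellich uniqueness on special Lipschitz domains}\label{sec:rellich}

By dilation invariance it is enough to work at energy one. The origin is an arbitrary point of $\R^d$.

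\subsection{The multiplier inequality}
For a real vector field $X\in C_b^\infty$ and $v,u\in\Dom A_D$, define
\begin{multline*}
\bb_X(v,u):=\int_\Omega\Bigl(-\Delta v\;X\cdot\nabla\bar u-X\cdot\nabla v\;\Delta\bar u\\
-\sum_{j,k}(\pa_jX_k+\pa_kX_j)\,\pa_jv\,\pa_k\bar u+\Div X\;\nabla v\cdot\nabla\bar u\Bigr).
\end{multline*}
This Hermitian form is linear in $X$, and we write $\bb_X[u]=\bb_X(u,u)$. If $X$ has compact support, the form is also defined on $\Dloc$. For smooth data it equals $-\int_{\pa\Omega}X\cdot\nu\,\pa_\nu v\,\pa_\nu\bar u$, but we will not need traces.

\begin{lemma}\label{lem:sign}
If $X$ takes values in $\mathcal C$, then $\bb_X[u]\ge0$.
\end{lemma}

\begin{proof}
For small $t>0$, the map $T_t(x)=x+tX(x)$ is a diffeomorphism of $\R^d$, and $T_t(\Omega)\subset\Omega$ by \eqref{eq:cone}. Hence $u_t:=u\circ T_t^{-1}\in H_0^1(\Omega)$, and
\[
\|\nabla u_t\|^2-\|\nabla u\|^2\ge2\re(\nabla u,\nabla(u_t-u))=2\re(-\Delta u,u_t-u).
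\]
After a change of variables, the left side is
\[
t\int\Bigl(\Div X\,|\nabla u|^2-\sum_{j,k}(\pa_jX_k+\pa_kX_j)\pa_ju\,\pa_k\bar u\Bigr)+O(t^2).
\]
Moreover $(u_t-u)/t\to-X\cdot\nabla u$ in $L^2$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

Let $u\in\Dom A_D$ and $g:=(A_D-1)u$. Testing with $m\bar u$, where $m\in C_b^\infty$ is real, gives
\begin{equation}\label{eq:lagrange}
\int m\bigl(|\nabla u|^2-|u|^2\bigr)=\frac12\int\Delta m\,|u|^2+\re(g,mu).
\end{equation}
Let $W$ be real, with $\nabla W\in C_b^\infty$ taking values in $\mathcal C$. We use Lemma~\ref{lem:sign} with $X=\nabla W$, the identity $2\re(u,\nabla W\cdot\nabla u)=-\int\Delta W|u|^2$, and \eqref{eq:lagrange} with $m=\Delta W$. The result is
\begin{equation}\label{eq:multiplier}
\int\Bigl(\nabla^2W[\nabla u]-\frac14\Delta^2W\,|u|^2\Bigr)\le\re\Bigl(g,\nabla W\cdot\nabla u+\frac12\Delta W\,u\Bigr).
\end{equation}

\subsection{A uniform resolvent bound}

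\begin{proposition}\label{prop:morawetz}
For $u\in\Dom A_D$ and $g=(A_D-1)u$,
\begin{equation}\label{eq:morawetz}
\|u\|_*^2+\int\langle x\rangle^{-1}|\Pi\nabla u|^2+\bb_{e_d}[u]\le C\int|g|\bigl(|u|+|\nabla u|\bigr).
\end{equation}
If $s>1/2$, $0<|\eps|\le1$ and $u=R_D(1+i\eps)f$, then
\begin{equation}\label{eq:resolvent}
\|u\|_*^2+|\eps|\,\|u\|_{H^1}^2+\int\langle x\rangle^{-1}|\Pi\nabla u|^2+\bb_{e_d}[u]\le C_s\|f\|_{L_s^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the integral on the right of \eqref{eq:morawetz}. For $R\ge1$ set
\[
w:=(R^2+r^2)^{1/2},\qquad W:=w+x_d/b,\qquad m:=R^2w^{-3}.
\]
Then $\nabla W\in\mathcal C$ by \eqref{eq:cone}, and
\[
\nabla^2W=w^{-1}\Pi+m\,\omega\otimes\omega\ge mI,\qquad |\Delta^2W|+|\Delta m|\le CR^{-2}m.
\]
From \eqref{eq:multiplier} and \eqref{eq:lagrange} we get
\[
\int\Bigl(w^{-1}|\Pi\nabla u|^2+m|\nabla u|^2+m|u|^2\Bigr)\le CJ+CR^{-2}\int m|u|^2.
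\]
For $R$ larger than a constant, the last term is absorbed. Since $m\ge c/R$ on $B_R$, this bounds the first two terms in \eqref{eq:morawetz}. The third equals $2\re(g,\pa_du)$.

If $u=R_D(1+i\eps)f$, then $g=f+i\eps u$. The real and imaginary parts of $(f,u)=\|\nabla u\|^2-(1+i\eps)\|u\|^2$ give $|\eps|\|u\|_{H^1}^2\le3\int|fu|$. Hence $J+|\eps|\|u\|_{H^1}^2\le C_s\|f\|_{L_s^2}\|u\|_*$, and \eqref{eq:resolvent} follows.
\end{proof}

\subsection{A weight supported in a cone}
Set $\ell:=x_d+br$. On the open cone $U:=\{\ell>0\}$ define
\begin{equation}\label{eq:rho}
\rho:=\frac{\ell^2}{\ell+br},\qquad v:=\nabla\rho,\qquad Q:=\nabla^2\rho .
\end{equation}
We put $\rho=0$ outside $U$. In $U$ one has $\rho\le\ell\le2r$ and $\ell^2\asymp\rho r$.

\begin{lemma}\label{lem:rho}
In $U$ one has $v\in\mathcal C$, $Q\ge0$, $|v|^2\asymp\rho/r$ and $|\nabla^j\rho|\le C_j\rho\,\ell^{-j}$. Moreover,
\begin{align}
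Q+\rho^{-1}v\otimes v&\ge c\rho r^{-2}I,\label{eq:G1}\\
Q[v]+\rho r^{-2}|v|^2&\ge c\rho r^{-2}.\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Put $q:=\ell+br\asymp r$, $\sigma:=\ell/r\in(0,3/2]$ and $e:=\Pi e_d$, so that $\rho\asymp r\sigma^2$. Differentiating $\rho=x_d+b^2r^2/q$ gives
\[
v=\frac{\ell}{q^2}\bigl((\ell+2br)e_d+2b^2r\,\omega\bigr),\qquad
Q=\frac{2b^2\ell}{q^2}\,\Pi+\frac{2b^2r^2}{q^3}\,e\otimes e .
\]
Since $2b^2r\le b(\ell+2br)$, we have $v\in\mathcal C$ and $|v|\asymp\sigma$. The derivative bounds follow from Leibniz' rule for $\ell^2q^{-1}$ and from $\ell\le2r$. Also,
\[
Q[\xi]\ge\frac cr\bigl(\sigma|\Pi\xi|^2+|e\cdot\xi|^2\bigr),\qquad v=\frac\rho r\,\omega+a_0e\quad\text{with }a_0\asymp\sigma,
\]
where the radial component of $v$ is given by Euler's identity. Therefore $\rho r^{-2}|\Pi\xi|^2\le CQ[\xi]$ and
\[
\rho r^{-2}|\omega\cdot\xi|^2\le2\rho^{-1}|v\cdot\xi|^2+Cr^{-1}|e\cdot\xi|^2 .
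\]
This proves \eqref{eq:G1}. If $\sigma\ge1/2$, then $|v|\ge c$ and \eqref{eq:G2} is clear. If $\sigma\le1/2$, then $|\omega_d|=|\sigma-b|\le1/2$, so $|e|^2\ge3/4$ and $Q[v]\ge ca_0^2|e|^4/r\ge c\rho r^{-2}$.
\end{proof}

\begin{proposition}\label{prop:carleman}
There is $R_0\ge4$, depending only on $d$ and $L$, such that for every $\eta>0$ and every $u\in\Dom A_D$, with $g=(A_D-1)u$,
\begin{equation}\label{eq:carleman}
\int_{\{\rho\ge3R_0\}}\frac{|u|^2}{r^2}\le\eta\,\|u\|_*^2+C_\eta\int_{\{\rho\ge R_0\}}|g|\bigl(|u|+|\nabla u|\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the multiplier.} Let $0<\delta\le1/2$ and $\tau,T\ge1$. Until these parameters and $R_0$ are chosen in Step~3, the constants $c,C$ are independent of them. For $t\ge1$ set
\[
p(t):=\tau t^{-\delta}\frac{T}{T+t},\qquad E(t):=\exp\Bigl(2\int_1^tp\Bigr).
\]
Then $E$ is increasing and bounded, $|p^{(j)}|\le C_jp\,t^{-j}$, and $-tp'/p=\delta+t/(T+t)$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,R_0]$ and to $1$ on $[2R_0,\infty)$. Define
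\[
W:=\int_{R_0}^{\rho}\chi(t)E(t)\,dt\quad\text{where }\rho\ge R_0,\qquad W:=0\quad\text{elsewhere}.
\]
From now on $p,E,\chi$ are evaluated at $\rho$. By Lemma~\ref{lem:rho}, $\nabla W=\chi Ev$ belongs to $C_b^\infty$ and takes values in $\mathcal C$. Its Jacobian is
\[
H:=\nabla^2W=\chi E\,(Q+2p\,v\otimes v)+\chi'E\,v\otimes v .
\]
Set $\vartheta:=\rho p/(1+\rho p)\le\min\{1,\rho p\}$. By \eqref{eq:G1} there is $c_0\in(0,1]$ such that
\[
H\ge mI,\qquad m:=\chi Em_0,\qquad m_0:=c_0\vartheta\rho r^{-2}.
\]
Let $K:=H-mI\ge0$ and $Y:=pv$, so that $\nabla E=2EY$. Expanding $0\le\int K[\nabla u+Yu]$ and integrating by parts, we get
\[
\int H[\nabla u]\ge\int m|\nabla u|^2+\int\bigl(\Div(KY)-K[Y]\bigr)|u|^2 .
\]
Together with \eqref{eq:lagrange} and \eqref{eq:multiplier}, this gives
\begin{equation}\label{eq:V}
\int V|u|^2\le C_{\delta,\tau,T,R_0}\int_{\{\rho\ge R_0\}}|g|\bigl(|u|+|\nabla u|\bigr),
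\end{equation}
where $V=V_1+V_2$ vanishes for $\rho<R_0$ and
\[
V_1:=\Div(HY)-H[Y]-\tfrac14\Delta^2W,\qquad V_2:=m+m|Y|^2-\Div(mY)+\tfrac12\Delta m .
\]

\emph{Step 2: computation of $V$ for $\rho\ge2R_0$.} Here $\chi=1$. Write $a:=|v|^2$ and $n:=\Delta\rho$, so that $\nabla a=2Qv$ and $\Delta W=E(2pa+n)$. Then
\begin{align*}
E^{-1}\Div(HY)&=4p^3a^2+6p^2Q[v]+4pp'a^2+2p^2an+\Div(pQv),\\
E^{-1}H[Y]&=2p^3a^2+p^2Q[v],\\
\tfrac14E^{-1}\Delta^2W&=2p^3a^2+4p^2Q[v]+3pp'a^2+2p^2an\\
&\qquad+\tfrac12n\Div Y+Y\cdot\nabla n+\tfrac14\Delta(2pa+n),\\
E^{-1}V_2&=m_0(1+p^2a)+Y\cdot\nabla m_0+\tfrac12\Delta m_0 .
\end{align*}
The terms $p^3a^2$ and $p^2an$ cancel, and
\[
E^{-1}V=m_0(1+p^2a)+p^2Q[v]+pp'a^2+\mathcal R,
\]
\[
\mathcal R:=\Div(pQv)-\tfrac12n\Div Y-Y\cdot\nabla n-\tfrac14\Delta(2pa+n)+Y\cdot\nabla m_0+\tfrac12\Delta m_0 .
\]
Each derivative of $\rho$, $p$ or $m_0$ costs a factor $\ell^{-1}$. Since $\ell^2\asymp\rho r$ and $\rho\le2r$,
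\[
|\mathcal R|\le C(p\rho^2+\rho)\ell^{-4}+C\rho r^{-2}(p\rho+1)\ell^{-2}\le C(p+\rho^{-1})r^{-2}.
\]
By \eqref{eq:G2}, $m_0(1+p^2a)+p^2Q[v]\ge c\vartheta\rho r^{-2}(1+p^2)$. Finally, $a^2\asymp\rho^2r^{-2}$. We obtain constants $c_1,C_1>0$ such that
\begin{equation}\label{eq:lower}
\frac{r^2V}{E}\ge c_1\vartheta\rho(1+p^2)-C_1\rho p^2\Bigl(\delta+\frac{\rho}{T+\rho}\Bigr)-C_1\Bigl(p+\frac1\rho\Bigr).
\end{equation}

\emph{Step 3: choice of the parameters.} Fix $\delta$ with $C_1\delta\le c_1/8$. Given $\tau$, fix $T$ with $C_1\tau^2T^{-2\delta}\le c_1/8$. Note that
\[
\frac{p^2\rho}{T+\rho}\le\frac{\tau^2\rho^{1-2\delta}}{T+\rho}\le\tau^2T^{-2\delta}.
\]
If $\rho p\ge1$, then $\vartheta\ge1/2$ and $p+\rho^{-1}\le1+p^2$. So the right side of \eqref{eq:lower} is at least $(1+p^2)(c_1\rho/4-C_1)$. If $\rho p\le1$, then $\vartheta\ge\rho p/2$, and the right side is at least
\[
\tfrac12c_1\rho^2p-4C_1\rho^{-1}\ge\tfrac14c_1\rho^{1/2}-4C_1\rho^{-1},
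\]
because $p\ge\rho^{-1/2}(1+\rho)^{-1}$. We can therefore fix $R_0\ge4$, independently of $\tau$, so that
\[
V\ge Er^{-2}\qquad\text{for }\rho\ge2R_0 .
\]

\emph{Step 4: conclusion.} For $R_0\le\rho\le2R_0$ we have $p\le\tau$ and $\ell^2\asymp r$. Hence $|\nabla^jW|\le C_jE\tau^{j-1}\ell^{-j}$ for $j\ge1$, $|\nabla^jY|\le C_j\tau\ell^{-1-j}$, and $|\nabla^jm|\le C_jE\tau^jr^{-2}$. It follows that $|V|\le C\tau^3Er^{-2}$ in this region, and \eqref{eq:V} gives
\[
E(3R_0)\int_{\{\rho\ge3R_0\}}\frac{|u|^2}{r^2}\le C\tau^3E(2R_0)\|u\|_*^2+C_\tau\int_{\{\rho\ge R_0\}}|g|\bigl(|u|+|\nabla u|\bigr).
\]
On $[2R_0,3R_0]$ we have $p\ge c\tau$, so $E(3R_0)\ge e^{c\tau}E(2R_0)$. It remains to take $\tau$ so large that $C\tau^3e^{-c\tau}\le\eta$.
\end{proof}

\subsection{The uniqueness theorem}
If $F$ is compact, $\Omega\setminus F$ has exactly one unbounded component. Indeed, every distant point of $\Omega$ can be moved vertically above $F$ without meeting it.

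\begin{theorem}\label{thm:rellich}
Let $\Omega\subset\R^d$, $d\ge2$, be a special Lipschitz domain and let $\lambda>0$. Let $u\in\Dloc$, and assume that $f:=-\Delta u-\lambda u$ has bounded support and that
\[
\liminf_{R\to\infty}\frac1R\int_{R<|x|<2R}|u|^2=0 .
\]
Then $u$ vanishes in the unbounded component of $\Omega\setminus\supp f$.
\end{theorem}

\begin{proof}
We may take $\lambda=1$. Let $R_n\to\infty$ realize the lower limit. Choose cut-offs $\chi_n$ equal to one on $B_{4R_n/3}$ and supported in $B_{5R_n/3}$, with $|\nabla\chi_n|+|\Delta\chi_n|\le C/R_n$. Set $u_n:=\chi_nu$ and $g_n:=(A_D-1)u_n$. For large $n$, Caccioppoli's inequality gives
\[
\int|g_n-f|\bigl(|u_n|+|\nabla u_n|\bigr)\le\frac{C}{R_n}\int_{R_n<|x|<2R_n}|u|^2\longrightarrow0 .
\]
Now move the origin upwards until $\supp f$ lies in $\{\ell<0\}$. By \eqref{eq:morawetz}, $\|u_n\|_*$ is bounded. Apply \eqref{eq:carleman} to $u_n$, and let first $n\to\infty$ and then $\eta\downarrow0$. We get $u=0$ on $\{\rho\ge3R_0\}$. This set contains a ball in the unbounded component, where $u$ is real analytic.
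\end{proof}

\begin{remark}
The theorem applies to $(1-\chi)u$, with $\chi\in C_c^\infty(\R^d)$, whenever $u$ is an $L^2$ solution of the Dirichlet problem outside a compact set. In particular, finitely many point interactions on $\Omega$ never produce a positive eigenvalue.
\end{remark}

\section{Positive spectrum and absolute continuity}\label{sec:spectral}

\subsection{Limiting absorption for the Dirichlet Laplacian}
The radiation condition is usually obtained from estimates that are uniform in the absorption parameter, as in \cite{IkebeSaito}. Without illumination, their boundary term need not have a sign. We therefore pair the approximate solution with its own limit, so that only the limit needs small tails.

\begin{theorem}\label{thm:lap}
Let $\Omega\subset\R^d$, $d\ge2$, be a special Lipschitz domain and let $s>1/2$. For every compact $I\subset(0,+\infty)$, the operators $R_D(\lambda\pm i\eps)$, $\lambda\in I$, $0<\eps\le1$, are uniformly bounded in $\mathcal B(L_s^2,L_{-s}^2)$. For every $\lambda>0$ they converge in norm, as $\eps\downarrow0$, to limits $R_D^\pm(\lambda)$.

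If $f\in L^2(\Omega)$ has bounded support, then $u=R_D^+(\lambda)f$ is the only solution in $\Dloc$ of $-\Delta u-\lambda u=f$ such that
\begin{equation}\label{eq:sommerfeld}
\lim_{R\to\infty}\frac1R\int_{R<|x|<2R}\bigl|\pa_ru-i\sqrt\lambda\,u\bigr|^2=0 .
\end{equation}
\end{theorem}

\begin{proof}
The uniform bound follows from \eqref{eq:resolvent} by scaling. For the rest we take $\lambda=1$ and the upper sign; the lower sign follows by conjugation. Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$, with $\zeta'>0$ on $[3/2,3]$. Put $m_R:=R^{-1}\zeta'(r/R)$. Then \eqref{eq:sommerfeld} is equivalent to $\int m_R|\pa_ru-iu|^2\to0$.

\emph{Step 1: uniqueness.} Let $w\in\Dloc$ satisfy $-\Delta w=w$ and \eqref{eq:sommerfeld}. Testing with $(1-\zeta(r/R))\bar w$ gives $\im\int m_R\,\bar w\,\pa_rw=0$. Hence $\int m_R|w|^2\le\int m_R|\pa_rw-iw|^2\to0$, and $w=0$ by Theorem~\ref{thm:rellich}.

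\emph{Step 2: limit points.} Let $f$ have bounded support and set $u_\eps:=R_D(1+i\eps)f$. By \eqref{eq:resolvent}, every sequence $\eps\downarrow0$ has a subsequence along which $u_\eps$ converges to some $u$ in $L^2_{-s}$. By the equation and Caccioppoli's inequality, $\Delta u_\eps$ and $\nabla u_\eps$ converge in $L^2$ of bounded sets. Thus $u\in\Dloc$ solves $-\Delta u-u=f$, and
\[
\|u\|_*<\infty,\qquad\int\langle x\rangle^{-1}|\Pi\nabla u|^2<\infty .
\]
For $w\in\Dloc$, Lemma~\ref{lem:sign} shows that $\theta\mapsto\bb_{\theta e_d}[w]$ is a nonnegative distribution, hence a measure $\beta_w$. The total mass of $\beta_{u_\eps}$ is at most $\bb_{e_d}[u_\eps]$, which is bounded by \eqref{eq:resolvent}. Therefore $\beta_u$ is a finite measure.

Let $R$ be so large that $\supp f\subset B_R$. Consider radial functions $\theta\in C_c^\infty(\R^d)$ supported in $\{r\ge R\}$, with
\begin{equation}\label{eq:theta}
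0\le\theta\le1,\qquad r|\theta'|+r^2|\theta''|\le C .
\end{equation}
We write $A\approx B$ if $A-B\to0$ as $R\to\infty$, uniformly in $\eps$ and $\theta$. By \eqref{eq:resolvent} and the Cauchy--Schwarz inequality,
\[
\int_{r\ge R}r^{-2}\bigl(|u_\eps|+|\nabla u_\eps|\bigr)\bigl(|u|+|\nabla u|\bigr)\approx0,\qquad
\int_{r\ge R}r^{-1}|\Pi\nabla u_\eps||\Pi\nabla u|\approx0 .
\]
Since $\theta(e_d\pm b\omega)\in\mathcal C$, both forms $\bb_{\theta e_d}\pm b\,\bb_{\theta\omega}$ are nonnegative. The Cauchy--Schwarz inequality for these two forms gives
\[
|\bb_{\theta\omega}(u_\eps,u)|\le b^{-1}\beta_{u_\eps}(\R^d)^{1/2}\,\beta_u(\{r\ge R\})^{1/2}\approx0 .
\]

\emph{Step 3: the radiation condition.} For smooth radial $m$ with compact support in $\{r\ge R\}$, set $P(m):=\int m\,u_\eps\bar u$ and $N(m):=\int m\,u_\eps\,\pa_r\bar u$. The equations for $u$ and $u_\eps$, and an integration by parts, give
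\begin{gather}
\int m\,\nabla u_\eps\cdot\nabla\bar u=P(m)-N(m')=(1+i\eps)P(m)-\int m'\,\pa_ru_\eps\,\bar u,\label{eq:test}\\
\int m\,\pa_ru_\eps\,\bar u=-N(m)-P\bigl(m'+(d-1)m/r\bigr).\label{eq:parts}
\end{gather}
The second equality in \eqref{eq:test} with $m=\theta$, and \eqref{eq:parts} with $m=\theta'$, yield
\begin{equation}\label{eq:charge}
2N(\theta')+i\eps P(\theta)\approx0 .
\end{equation}
Next let $X=\theta\omega$. Its Jacobian is $\theta'\omega\otimes\omega+\theta r^{-1}\Pi$, and its divergence is $D:=\theta'+(d-1)\theta/r$. Using \eqref{eq:parts} with $m=\theta$ and \eqref{eq:test} with $m=D$, we find
\[
\bb_{\theta\omega}(u_\eps,u)=i\eps N(\theta)-2\int\theta'\,\nabla u_\eps\cdot\nabla\bar u+2\int\Bigl(\theta'-\frac\theta r\Bigr)\Pi\nabla u_\eps\cdot\Pi\nabla\bar u-N(D').
\]
By Step~2 and \eqref{eq:test} with $m=\theta'$, this gives
\begin{equation}\label{eq:momentum}
2P(\theta')-i\eps N(\theta)\approx0 .
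\end{equation}
Subtracting $i$ times \eqref{eq:charge} from \eqref{eq:momentum}, we obtain $(P-iN)(2\theta'+\eps\theta)\approx0$.

Choose $\theta=e^{-\eps r/2}\bigl(\zeta(r/R)-\zeta(r/S)\bigr)$ with $S\ge4R$. It satisfies \eqref{eq:theta} uniformly in $\eps$ and $S$, and $2\theta'+\eps\theta=2e^{-\eps r/2}(m_R-m_S)$. Let $S\to\infty$, then let $\eps\downarrow0$ along the subsequence, and take real parts. The result is
\[
\lim_{R\to\infty}\int m_R\bigl(|u|^2-\im(\bar u\,\pa_ru)\bigr)=0 .
\]
By \eqref{eq:lagrange}, $\int m_R(|\nabla u|^2-|u|^2)=O(R^{-2})$. Since
\[
|\pa_ru-iu|^2\le|\nabla u|^2+|u|^2-2\im(\bar u\,\pa_ru),
\]
the function $u$ satisfies \eqref{eq:sommerfeld}. By Step~1 all limit points coincide, so $u_\eps$ converges as $\eps\downarrow0$.

\emph{Step 4: norm convergence.} By density, $R_D(1+i\eps)$ converges strongly in $\mathcal B(L_s^2,L_{-s}^2)$, and so does its adjoint $R_D(1-i\eps)$. Let $\eps_n\downarrow0$ and $f_n\rightharpoonup f$ in $L_s^2$. Then $R_D(1+i\eps_n)f_n$ and $R_D^+(1)f_n$ both converge weakly to $R_D^+(1)f$. They are bounded in $\|\cdot\|_*$, hence precompact in $L_{-s}^2$, so they converge in norm. Since bounded sequences in $L_s^2$ have weakly convergent subsequences, the operators converge in norm.
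\end{proof}

\subsection{The imaginary part of the Weyl function}

\begin{theorem}\label{thm:density}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a special Lipschitz domain. For every $y\in\Omega$ and every $\lambda>0$, the limit $M_y(\lambda+i0)$ exists and
\begin{equation}\label{eq:density}
c\,\lambda^{(d-2)/2}\Lambda_y(\lambda^{-1/2})^2\le\im M_y(\lambda+i0)\le C\,\lambda^{(d-2)/2}\Lambda_y(\lambda^{-1/2})^2,
\end{equation}
where $c,C>0$ depend only on $d$ and $L$. Moreover, $d\mu_y(\lambda)=\pi^{-1}\im M_y(\lambda+i0)\,d\lambda$ on $[0,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{eq:green},
\begin{equation}\label{eq:reduction}
G_z^y=G_{-1}^y+(z+1)R_D(z)G_{-1}^y,\qquad M_y(z)=M_y(-1)+(z+1)\int G_z^yG_{-1}^y .
\end{equation}
By Theorem~\ref{thm:lap}, $G^y_{\lambda\pm i\eps}\in L_{-s}^2$ and $M_y(\lambda\pm i\eps)$ are therefore bounded, locally uniformly in $\lambda$, and converge as $\eps\downarrow0$. Stieltjes inversion and $\ker A_D=\{0\}$ give the formula for $\mu_y$.

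Both sides of \eqref{eq:density} scale in the same way, so we take $y=0$ and $\lambda=1$. Write
\[
z=1+i\eps\quad(0<\eps\le1),\qquad G_z=G_z^0,\qquad G=G_{1+i0},\qquad\Lambda=\Lambda_0(1),\qquad\Phi=\im M_0(1+i0),
\]
where the superscript and subscript $0$ denote the centre. Fix $\chi\in C_c^\infty(B_1)$ equal to one near $\overline{B_{1/2}}$.

\emph{Step 1: the upper bound.} Let $0<t\le1\le R$, let $f$ be supported in $B_R\setminus B_t$, and set $w=R_D(z)f$. By \eqref{eq:green}, Lemma~\ref{lem:profile}(ii) and \eqref{eq:resolvent},
\[
\Bigl|\int G_zf\Bigr|=|w(0)|\le C_t\Lambda\|w\|_{L^2(B_t)}\le C_{t,R}\,\Lambda\|f\| .
\]
Duality and Caccioppoli's inequality give
\begin{equation}\label{eq:annulus}
\|G_z\|_{H^1(B_R\setminus\overline{B_t})}\le C_{t,R}\,\Lambda ,
\end{equation}
and the same bound holds for $G$. Set $w_z:=(1-\chi)G_z$. Then $w_z=R_D(z)f_z$, where $f_z:=[\Delta,\chi]G_z$ is supported in $B_1$ and $\|f_z\|\le C\Lambda$. By \eqref{eq:resolvent},
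\[
\|w_z\|_*^2+\eps\|w_z\|^2\le C\Lambda^2 .
\]
As $\eps\downarrow0$, $G_z$ stays bounded in $L^2(B_1)$. Hence \eqref{eq:green} gives $\Phi=\lim\eps\|G_z\|^2=\lim\eps\|w_z\|^2\le C\Lambda^2$.

\emph{Step 2: $\Phi$ controls $G$ on a distant ball.} Fix an open ball $B^*\subset\mathcal C\cap\{\rho>3R_0\}$ depending only on $d$ and $L$. It lies in $\Omega$ by \eqref{eq:cone}. On $\{\rho\ge R_0\}$ we have $r\ge2$, so there $w_z=G_z$ and $(A_D-1)w_z=i\eps w_z$. Since $\|\nabla w_z\|^2=\|w_z\|^2+\re(f_z,w_z)$, we also have $\eps\|w_z\|_{H^1}^2\to2\Phi$. Applying \eqref{eq:carleman} to $w_z$ and letting $\eps\downarrow0$, we obtain
\begin{equation}\label{eq:far}
\|G\|_{L^2(B^*)}^2\le C\eta\Lambda^2+C_\eta\Phi\qquad\text{for every }\eta>0 .
\end{equation}

\emph{Step 3: a lower bound near the pole.} The lowest Dirichlet eigenvalue of $\Omega_1:=\Omega\cap B_1$ is at least $\pi^2/4>2$. Hence there is $\psi\in H_0^1(\Omega_1)$ with $(-\Delta-1)\psi=\hh$, and it satisfies $\psi\ge0$ and $\|\psi\|\le\|\hh\|_{L^2(\Omega_1)}$. The function $w:=\hh+\psi$ solves $-\Delta w=w$ in $\Omega_1$, and $\chi w\in\Dom A_D$. By Lemma~\ref{lem:profile}(i) and Caccioppoli's inequality, $\|[\Delta,\chi]w\|\le C\hh(e_d)$. By \eqref{eq:green},
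\[
\hh(0)\le w(0)=\int G_z\,(A_D-z)(\chi w)=-\int G_z\bigl([\Delta,\chi]w+i\eps\chi w\bigr).
\]
Letting $\eps\downarrow0$ gives
\begin{equation}\label{eq:near}
\|G\|_{L^2(B_1\setminus B_{1/2})}\ge c\Lambda .
\end{equation}

\emph{Step 4: the lower bound.} Suppose that there are domains $\Omega_n\ni0$, with defining functions $\varphi_n$ of Lipschitz constant at most $L$, for which $\Phi_n/\Lambda_n^2\to0$. Let $F_n$ be the corresponding function $G$ divided by $\Lambda_n$. By \eqref{eq:annulus}, a subsequence of $F_n$ converges in $L^2_{\mathrm{loc}}(\R^d\setminus\{0\})$ to some $F$. We may also assume that $\varphi_n$ converges locally uniformly, either to a Lipschitz function or to $-\infty$. The limit domain $\Omega_\infty$ is a special Lipschitz domain or $\R^d$, and it contains $B^*$.

The function $F$ vanishes almost everywhere outside $\Omega_\infty$, and solves $-\Delta F=F$ in the connected open set $\Omega_\infty\setminus\{0\}$. By \eqref{eq:far}, it vanishes in $B^*$. Analyticity gives $F=0$, which contradicts \eqref{eq:near}.
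\end{proof}

\begin{remark}
In $\R_+^3$ one has $\hh=x_3$ and, with $k=\sqrt\lambda$,
\[
\im M_y(\lambda+i0)=\frac{k}{4\pi}\Bigl(1-\frac{\sin2ky_3}{2ky_3}\Bigr)\asymp k\Bigl(\frac{ky_3}{1+ky_3}\Bigr)^2,
\]
in agreement with \eqref{eq:density}. In general, the Laplace transform of $\mu_y$ is the Dirichlet heat kernel on the diagonal, for which two-sided bounds in terms of $\hh$ are known \cite{Varopoulos,GS}. Those bounds control averages of $\mu_y$. They exclude neither a singular part nor zeros of the density.
\end{remark}

\subsection{Absolute continuity}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be any special Lipschitz domain, and let $y\in\Omega$, $\alpha\in\R$ and $s>1/2$. Then
\[
\sigma_{\mathrm{ac}}(A_{\alpha,y})=[0,+\infty),\qquad\sigma_{\mathrm{sc}}(A_{\alpha,y})=\varnothing,\qquad\sigma_p(A_{\alpha,y})\cap(0,+\infty)=\varnothing .
\]
For every $\lambda>0$, the limits $(A_{\alpha,y}-\lambda\mp i0)^{-1}$ exist in the norm of $\mathcal B(L_s^2,L_{-s}^2)$. For every compact interval $I\subset(0,+\infty)$,
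\begin{equation}\label{eq:uniform}
\sup_{\alpha\in\R}\ \sup_{\lambda\in I,\ 0<\eps\le1}\bigl\|(A_{\alpha,y}-\lambda\mp i\eps)^{-1}\bigr\|_{\mathcal B(L_s^2,L_{-s}^2)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
The function $\Lambda_y$ is positive and continuous. By Theorem~\ref{thm:density}, the density of $\mu_y$ is therefore bounded below on a neighbourhood of $I$. By \eqref{eq:measure},
\[
|\alpha-M_y(\lambda\pm i\eps)|\ge\int\frac{\eps\,d\mu_y(t)}{(t-\lambda)^2+\eps^2}\ge c_{I,y,\Omega}>0,\qquad\lambda\in I,\quad0<\eps\le1 .
\]
The existence of the limits and \eqref{eq:uniform} now follow from \eqref{eq:krein}, \eqref{eq:reduction} and Theorem~\ref{thm:lap}. By Stone's formula and \eqref{eq:uniform}, the spectral measure of each $f\in L_s^2$ has a locally bounded density on $(0,+\infty)$. Such $f$ are dense, so there is no singular spectrum in $(0,+\infty)$. The essential spectrum is $[0,+\infty)$, and the remaining assertions follow.
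\end{proof}

\section{Threshold behavior}\label{sec:threshold}

\subsection{Critical threshold states}
At the critical coupling, the low-energy singularity of \eqref{eq:krein} is governed by $D_y(\kappa):=\alpha_c(y)-M_y(-\kappa^2)$; see \cite[Proposition~4.21]{NR}. The next theorem uses only averages of $\mu_y$, so it could also be deduced from the heat kernel bounds of \cite{Varopoulos,GS}.

\begin{theorem}\label{thm:threshold}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be any special Lipschitz domain, and let $y\in\Omega$. Then, for all $\kappa>0$,
\begin{equation}\label{eq:threshold}
D_y(\kappa)\asymp\int_0^\infty\frac{\kappa^2r^2}{1+\kappa^2r^2}\,\Lambda_y(r)^2\,r^{1-d}\,dr,\qquad
\|G_0^y\|^2\asymp\int_0^\infty\Lambda_y(r)^2\,r^{3-d}\,dr,
\end{equation}
where the last two quantities may be infinite. Zero is an eigenvalue of $A_{\alpha,y}$ if and only if $\alpha=\alpha_c(y)$ and
\begin{equation}\label{eq:criterion}
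\int_1^\infty\frac{r^{3-d}}{\hh(y+re_d)^2}\,dr<\infty .
\end{equation}
In that case the eigenspace is spanned by $G_0^y$. Condition \eqref{eq:criterion} does not depend on $y$.
\end{theorem}

\begin{proof}
By \eqref{eq:measure} and monotone convergence,
\[
D_y(\kappa)=\int\frac{\kappa^2\,d\mu_y(t)}{t(t+\kappa^2)},\qquad\|G_0^y\|^2=\int\frac{d\mu_y(t)}{t^2}.
\]
Inserting \eqref{eq:density} and substituting $t=r^{-2}$ gives \eqref{eq:threshold}. Since $\Lambda_y(r)\to1$ as $r\downarrow0$, condition \eqref{eq:criterion} is equivalent to $\int t^{-2}d\mu_y<\infty$, that is, to $G_{-1}^y\in\operatorname{ran}A_D$. It is independent of $y$ by Harnack's inequality.

A function $u$ as in \eqref{eq:domain} satisfies $A_{\alpha,y}u=0$ exactly when $A_Du_0=qG_{-1}^y$. If $u\ne0$, then $q\neq0$, so \eqref{eq:criterion} holds. Conversely, under \eqref{eq:criterion} this equation has the unique solution $u_0=qA_D^{-1}G_{-1}^y$. By \eqref{eq:green},
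\[
u_0(y)=\bigl((A_D+1)u_0,G_{-1}^y\bigr)=q\int\frac{d\mu_y(t)}{t(1+t)}=q\bigl(\alpha_c(y)-M_y(-1)\bigr).
\]
The condition in \eqref{eq:domain} therefore holds with $q\ne0$ precisely for $\alpha=\alpha_c(y)$. In that case $u=q(A_D+1)A_D^{-1}G_{-1}^y=\lim_{\kappa\downarrow0}qG_{-\kappa^2}^y=qG_0^y$.
\end{proof}

\subsection{Explicit geometries}
For a planar wedge of opening $\beta$, the profile is homogeneous of degree $\pi/\beta$. Thus \eqref{eq:criterion} reduces to $\beta<\pi$, as in \cite[Theorem~4.18]{NR}. In dimension three the dividing cone is wider than a half-space. Let $\theta_*\approx130.7^\circ$ be the first zero of $\theta\mapsto P_{1/2}(\cos\theta)$, where $P_\nu$ is the Legendre function, and set $L_*:=-\cot\theta_*\approx0.86$.

\begin{corollary}
Let $d=3$. Assume that $\varphi(x')\ge-a|x'|-a'$ for some $a<L_*$ and $a'\in\R$; this holds whenever $L<L_*$. Then zero is an eigenvalue of $A_{\alpha_c(y),y}$ for every $y\in\Omega$. For $\varphi(x')=-L_*|x'|$, it is never an eigenvalue.
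\end{corollary}

\begin{proof}
The cone $\{x_3>-a|x'|\}$ has half-aperture $\theta_0$, where $\cot\theta_0=-a$. Its profile is $r^\nu P_\nu(\cos\theta)$, where $\nu(\nu+1)$ is the lowest Dirichlet eigenvalue of the spherical cap. The exponent $\nu>0$ is strictly decreasing in $\theta_0$ and equals $1/2$ at $\theta_*$. So \eqref{eq:criterion} holds for the cone exactly when $a<L_*$. The first assertion follows because $G_0^y$ increases with the domain.
\end{proof}

\begin{remark}
The aperture at infinity does not always decide the threshold type. Fix $a\in\R$, and for $N$ large let $F(w):=w\,(\log(N-iw))^{-a}$ on $\{\im w\ge0\}$. Then $|\arg F'|\le C_a/\log N$, and $\arg F'\to0$ at infinity. Hence $F$ maps the half-plane conformally onto a special Lipschitz domain whose boundary has slope tending to zero. Its profile $\hh=\im F^{-1}$ is comparable to $r(\log r)^a$ at $ir$ for large $r$. By Theorem~\ref{thm:threshold}, the critical state is an eigenfunction exactly when $a>1/2$. For fixed $y$ and $\kappa\downarrow0$, $D_y(\kappa)$ is of order $\kappa^2|\log\kappa|^{1-2a}$ if $a<1/2$, and of order $\kappa^2\log|\log\kappa|$ if $a=1/2$.
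\end{remark}

\appendix

\section{Auxiliary analytic results}\label{app}

We use two classical facts about special Lipschitz domains in any dimension; see \cite{JK} and \cite[Chapter~11]{CS}. The first is Harnack's inequality along chains of balls. It gives $\hh(x_1)\le C_N\hh(x_2)$ whenever $|x_1-x_2|\le N\min_j\dist(x_j,\pa\Omega)$.

The second consists of the Carleson estimate and the boundary Harnack principle. There is $c_2\in(0,1)$, depending only on the dimension and on $L$, with the following property. Let $\xi\in\pa\Omega$ and $t>0$. Let $v_1\ge0$ and $v_2>0$ be harmonic in $\Omega\cap B_t(\xi)$ and vanish continuously on $\pa\Omega\cap B_t(\xi)$. Then, with $x_0=\xi+c_2te_d$,
\begin{equation}\label{eq:bhp}
v_1\le Cv_1(x_0),\qquad\frac{v_1}{v_2}\le C\,\frac{v_1(x_0)}{v_2(x_0)}\qquad\text{in }\Omega\cap B_{c_2t}(\xi).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
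Let $\xi:=(y',\varphi(y'))$, so that $|y-\xi|\asymp\dist(y,\pa\Omega)$.

(i) If $\dist(y,\pa\Omega)\ge2$, the claim is Harnack's inequality. Otherwise $B_1(y)\subset B_{c_2t}(\xi)$ for some $t\asymp1$. We apply the first estimate in \eqref{eq:bhp} to $\hh$, and compare $\hh(x_0)$ with $\hh(y+e_d)$ by a Harnack chain.

(ii) The set $\Omega\times\R$ is a special Lipschitz domain in $\R^{d+1}$ with the same constant $L$; let $c_2$ be the corresponding constant. The function $\tilde v(x,\tau):=v(x)e^{\sqrt z\,\tau}$ is harmonic in $(\Omega\times\R)\cap B_t((y,0))$. It has zero trace on $\pa\Omega\times\R$, so it vanishes continuously there. The extension of $|\tilde v|$ by zero is subharmonic. Hence
\[
|\tilde v|\le S:=C_t\|v\|_{L^2(B_t(y))}\qquad\text{in }B_{t/2}((y,0)).
\]
If $|y-\xi|\ge c_2t/4$, a Harnack chain gives $\Lambda_y(1)\ge c_t$, and the claim follows. Otherwise, let $v_1$ be the harmonic function in $(\Omega\times\R)\cap B_{t/4}((\xi,0))$ with boundary values $|\tilde v|$. By the maximum principle, $|\tilde v|\le v_1\le S$. The second estimate in \eqref{eq:bhp}, with $v_2(x,\tau)=\hh(x)$, and a Harnack chain give
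\[
|v(y)|\le v_1(y,0)\le CS\,\frac{\hh(y)}{\hh(\xi+c_2te_d/4)}\le C_tS\,\Lambda_y(1).\qedhere
\]
\end{proof}

\end{document}
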